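# Exact minimax risk and the root-n barrier for linear regression under demographic parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukuchi and Sakuma bounded the minimax risk of fair regression in a Gaussian linear model with group-dependent slopes and means, when unfairness must decay like $n^{-\alpha}$ with $\alpha\le1/2$. They left open the gap between their bounds and the case $\alpha>1/2$. We close the gap with finite-sample bounds that match up to universal constants, and we find the exact asymptotic constant in dimension $d\ge14$. For $\alpha>1/2$ we show that consistent estimation is impossible and compute the limiting risk. We also determine the exact trade-off in the critical window, where the unfairness tolerance is of order $n^{-1/2}$.

## 1. Setting and results

### 1.1 The model

We use the model of Fukuchi and Sakuma [FS], writing $\sigma=\sigma_X>0$ and $\tau=\sigma_\xi>0$. There are $M\ge2$ groups, and we observe $n$ independent copies of
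$$S\sim(p_1,\dots,p_M),\qquad X\mid S=s\sim N(\mu_s,\sigma^2I_d),\qquad Y=\langle\beta_S,X\rangle+\xi,$$
with independent noise $\xi\sim N(0,\tau^2)$. Put $p_{\min}=\min_sp_s>0$ and
$$r_s=|\beta_s|,\quad u_s=\beta_s/r_s,\quad \bar r=\sum_sp_sr_s,\quad \omega_s=(\bar r/r_s)^2,\quad \Omega=\sum_s\omega_s .$$
The parameter set $\Theta$ consists of all $\theta=(\beta,\mu)$ with $\max_s|\mu_s|\le U$ and
$$r\in\mathcal R:=\{r\in(0,B]^M:\ \Omega(r)\le MB^2\}.$$

Throughout, $U>0$ and $B\ge1$. The condition $B\ge1$ says that the class allows equal norms $r_1=\dots=r_M$. For uniform $p$ the class is otherwise empty. The upper-bound proof in [FS] also needs $B$ bounded below, since it absorbs $\tau^2dM/n$ into $\tau^2B^2dM/n$.

The best predictor satisfying demographic parity is
$$f_\theta(x,s)=\bar r\langle u_s,x-\mu_s\rangle+\sum_jp_j\langle\beta_j,\mu_j\rangle .$$
This is [FS, Lemma 1], which rests on the barycenter characterization of [CDHOP, LLR].

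Let $\|\cdot\|_\theta$ be the $L^2$ norm under the law of $(X,S)$. The loss of a measurable predictor $f$ is $L_\theta(f)=\|f-f_\theta\|_\theta^2$. Its unfairness $\Gamma_\theta(f)$ is the largest $W_2$ distance between the laws of $f(X,S)$ in two groups.

An algorithm $(\hat f_n)$ is *$(\alpha,\delta)$-consistently fair* if, for some $C$, we have $P_\theta(\Gamma_\theta(\hat f_n)>Cn^{-\alpha})\le\delta$ for all large $n$. The minimax risk over such algorithms is $\mathcal E_n(\alpha,\delta)$. The unconstrained minimax risk is
$$\mathcal E_n=\inf_{\hat f}\sup_{\theta\in\Theta}E_\theta L_\theta(\hat f).$$

Since $f_\theta$ is exactly fair, $\Gamma_\theta(f)\le2\sqrt{L_\theta(f)/p_{\min}}$. By Markov's inequality, every algorithm with worst-case risk $O(1/n)$ is $(1/2,\delta)$-consistently fair for every $\delta\in(0,1)$. Hence
$$\mathcal E_n(\alpha,\delta)=\mathcal E_n\qquad(\alpha\le1/2).$$
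The constraint concerns only large $n$, so for $\alpha>1/2$ the question is how the risk of a fixed consistently fair algorithm behaves as $n\to\infty$.

Algorithms may randomize, but their outputs are ordinary functions of $(x,s)$. Randomization is only a convenience. Two of the first $M+1$ observations share a label, and the difference of their features is a seed of known law, independent of the remaining sample.

### 1.2 Previous results

The main theorem of [FS] states that, for $\alpha\le1/2$ and $M(d-1)>16$,
$$c\,\frac{\tau^2B^2dM}{n}-o(1/n)\le\mathcal E_n(\alpha,\delta)\le C\,\frac{\tau^2B^2dM\vee\sigma^2B^2M\vee B^2U^2}{n}+o(1/n).\tag{1}$$
Its authors list as open the gap in $\sigma$ and $U$, the cost of group-dependent feature means, and faster fairness rates.

To my knowledge, (1) is still the best result for this model. Related work treats other questions.

- Chzhen and Schreuder [CS] obtain matching rates when the slopes are equal and $X$ is independent of $S$.
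- Fukuchi [F] reduces fair regression with bounded outcomes to ordinary regression and transport-map estimation, up to unspecified constants.
- Tierny, Charpentier and Hu [TCH] derive closed-form fair predictors with group-dependent covariances.
- Wang, Zhang and Wong [WZW] characterize the optimum under a pairwise Wasserstein tolerance and give rates for a plug-in estimator.
- Minimax rates are known for fair classification [ZCD] and counterfactually fair regression [GGVL].

### 1.3 New results

Below, $c,C,C_0$ are positive universal constants, and $\asymp$ means equality up to such constants.

**Theorem 1 (matching finite-sample bounds).** Let $d\ge1$ and suppose that
$$np_{\min}\ge C_0\Big[d\Big(1+\frac{\tau^2}{\sigma^2}\Big)+\frac{\sigma^2}{U^2}+\log\frac{1+U^2/\sigma^2}{p_{\min}}\Big].\tag{2}$$

(a) We have
$$\mathcal E_n\asymp\frac{\tau^2B^2dM+\sigma^2B^2M}{n}.$$

(b) Suppose instead that $p$ is unknown, so that the supremum also runs over all $p$ with $p_{\min}\ge p_0$, where $p_0\le1/(2M)$. If (2) holds with $p_0$ in place of $p_{\min}$, the minimax risk is
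$$\asymp\frac{\tau^2B^2dM+\sigma^2B^2M+B^2U^2}{n}.$$

Thus neither side of (1) is sharp for the minimax problem defined in [FS], where $p$ is fixed. The term $\sigma^2B^2M/n$ is the unavoidable cost of unknown feature means. The term $B^2U^2/n$ comes only from not knowing $p$.

Next define
$$H(r)=\sum_s(p_s-\omega_s)_+,\qquad K(r)=(M-1)\bar r^2+\sum_sp_s(r_s-\bar r)^2,$$
$$V(r)=\tau^2\Big[1+(d-1)\Omega(r)+\frac{U^2}{\sigma^2+U^2}H(r)\Big]+\sigma^2K(r),\qquad V^*=\sup_{r\in\mathcal R}V(r).$$

**Theorem 2 (exact constant).** For $d\ge2$, $\liminf_n n\mathcal E_n\ge V^*$. For $d\ge14$,
$$\lim_{n\to\infty}n\,\mathcal E_n=V^* .$$

For example, uniform $p$ and $B=1$ give $V^*=\tau^2(1+(d-1)M)+\sigma^2(M-1)$.

The upper bound does not follow from classical efficiency theory, because $\Theta$ contains slopes arbitrarily close to zero, where $f_\theta$ is not differentiable in $\theta$. This matters: by Theorem 1, the formula is false in general for $d=1$. I do not know whether it holds for $2\le d\le13$.

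For the last result, write $\operatorname{rg}(x_s)=\max_sx_s-\min_sx_s$. For $a\in[0,\infty)^M$ put
$$\ell(a)=1-2\sum_sp_sa_s+\max_sa_s^2\ \ge\ \sum_sp_s(1-a_s)^2 .$$
Let $G\sim N(0,I_M)$ and define
$$\Phi(t,\delta)=\min\big\{E\,\ell(a):\ P\big(\operatorname{rg}(a_sG_s/\sqrt{p_s})>t\big)\le\delta\big\},$$
where $a$ ranges over random vectors in $[0,1]^M$ independent of $G$. The minimum exists by weak compactness and the portmanteau theorem.

**Theorem 3 (critical window).** Let $d\ge1$, $\delta\in(0,1)$ and $t\in[0,\infty)$. Let $\gamma_n\ge0$ satisfy $\sqrt n\,\gamma_n\to\sigma Bt$.

(a) If $\limsup_nP_\theta(\Gamma_\theta(\hat f_n)>\gamma_n)\le\delta$ for every $\theta\in\Theta$, then
$$\liminf_n\sup_\theta E_\theta L_\theta(\hat f_n)\ge\sigma^2B^2\,\Phi(t,\delta).$$

(b) Some algorithm has worst-case risk converging to $\sigma^2B^2\Phi(t,\delta)$ and satisfies $\sup_\theta P_\theta(\Gamma_\theta(\hat f_n)>\gamma_n)\le\delta$ for all large $n$.

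**Corollary 4.**

(i) For every $\alpha>1/2$, the smallest limiting worst-case risk of an $(\alpha,\delta)$-consistently fair algorithm is exactly $(1-\delta)\sigma^2B^2$. This holds whether or not the constants in the fairness requirement may depend on $\theta$.

(ii) In Theorem 3, vanishing risk is possible if and only if $t\ge t_*$, the $(1-\delta)$-quantile of $\operatorname{rg}(G_s/\sqrt{p_s})$. For two groups, $t_*=z_{1-\delta/2}/\sqrt{p_1p_2}$, where $z_q$ is the standard normal quantile.

*Proof.* If $a\ne0$, then $\operatorname{rg}(a_sG_s/\sqrt{p_s})>0$ almost surely. As $\ell(0)=1$ and $\ell(\mathbf 1)=0$, this gives $\Phi(0,\delta)=1-\delta$. For (i), apply part (a) with $\gamma_n=n^{-\alpha'}$, where $1/2<\alpha'<\alpha$, and part (b) with $\gamma_n=0$. For (ii), note that $\ell$ vanishes only at $\mathbf 1$. ∎

So for $\alpha>1/2$ it is asymptotically minimax to output a constant with probability $1-\delta$ and to ignore the constraint otherwise.

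## 2. The upper bounds in Theorem 1

Our estimators have the plug-in form used in [FS], without sample splitting.

Let $N_s$ be the size of group $s$, let $\bar X_s,\bar Y_s,\bar\xi_s$ be its averages, and put $\Delta_s=\bar X_s-\mu_s$. Define
$$Q_s=\sum_{i:S_i=s}(X_i-\bar X_s)(X_i-\bar X_s)^\top,\qquad\hat\beta_s=Q_s^{-1}\sum_{i:S_i=s}(X_i-\bar X_s)Y_i .$$
For $0<m<n$, let
$$\mathcal G=\{N_s\ge mp_s\text{ and }Q_s\succeq\sigma^2mp_sI\text{ for all }s\}.$$
Its probability does not depend on $\theta$.

Given the labels, $Q_s/\sigma^2$ is distributed as the Gram matrix of an $(N_s-1)\times d$ standard Gaussian matrix. The least singular value of that matrix is below $\sqrt{N_s-1}-\sqrt d-x$ with probability at most $e^{-x^2/2}$ [DS, Theorem II.13]. Together with Chernoff's bound for $N_s$, this gives
$$P(\mathcal G^c)\le2Me^{-cnp_{\min}}\ \text{ if }m=n/4\text{ and (2) holds};\qquad P(\mathcal G^c)=o(1/n)\ \text{ if }m=n-n^{3/4}.\tag3$$

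Given the design $\mathcal D=(S_i,X_i)_{i\le n}$, the vector $\hat\beta_s$ is $N(\beta_s,\tau^2Q_s^{-1})$ and independent of $\bar\xi_s$. On $\mathcal G$, add to it independent centered Gaussian noise with covariance $\tau^2[(\sigma^2mp_s)^{-1}I-Q_s^{-1}]$. This yields
$$Z_s=\beta_s+\frac{\tau}{\sigma\sqrt{mp_s}}\,G_s .$$
On $\mathcal G$, conditionally on the labels and $(Q_s)$, all the variables $G_s,\Delta_s,\bar\xi_s$ are independent. Their laws are $N(0,I_d)$, $N(0,\sigma^2I_d/N_s)$ and $N(0,\tau^2/N_s)$.

For a real function $\hat\rho$ of $Z=(Z_s)$, put $\hat u_s=Z_s/|Z_s|$, $g_s=\hat\rho\,\hat u_s$ and $\hat c=\sum_jp_j\bar Y_j$. Define
$$\hat f(x,s)=\mathbf 1_{\mathcal G}\,\big[\langle g_s,x-\bar X_s\rangle+\hat c\big].\tag4$$
Off $\mathcal G$, the loss is at most $B^2(\sigma^2+U^2)$.

**Lemma 5.** On $\mathcal G$, the conditional risk of $\hat f$ given the labels and $(Q_s)$ is at most
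$$\sigma^2E\sum_sp_s|g_s-\bar ru_s|^2+\frac{\tau^2}m+\frac{\sigma^2}mE\Big[(M-1)\hat\rho^2+\sum_sp_s|g_s-\beta_s|^2\Big].$$

*Proof.* In group $s$, the error $\hat f-f_\theta$ is $\langle g_s-\bar ru_s,x-\mu_s\rangle$ plus the constant
$$\sum_j\langle p_j\beta_j-\mathbf 1_{j=s}g_s,\Delta_j\rangle+\sum_jp_j\bar\xi_j .$$
The two parts are orthogonal. Given $Z$, the second moment of the constant is at most
$$\frac{\sigma^2}m\Big[\sum_jp_jr_j^2-2\langle\beta_s,g_s\rangle+\frac{\hat\rho^2}{p_s}\Big]+\frac{\tau^2}m .$$
Multiply by $p_s$ and sum over $s$. ∎

The *basic estimator* is (4) with $\hat\rho=\min(B,\sum_sp_s|Z_s|)$. For it,
$$(\hat\rho-\bar r)^2\le\sum_sp_s|Z_s-\beta_s|^2,\qquad|\hat u_s-u_s|\le2|Z_s-\beta_s|/r_s .$$
Also $|g_s-\bar ru_s|^2\le2(\hat\rho-\bar r)^2+2\bar r^2|\hat u_s-u_s|^2$. The bound of Lemma 5 is therefore at most
$$\frac{\tau^2d(2M+8\Omega)+\tau^2+\sigma^2B^2(M+3)}m.\tag5$$

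**Part (a).** Take $m=n/4$. By (2) and (3), the event $\mathcal G^c$ contributes at most $C\sigma^2B^2M/n$. Now use (5) and $\Omega\le MB^2$.

**Part (b).** Let $\hat p_s=N_s/n$. If $\min_s\hat p_s<p_0/2$, output $0$. Otherwise run the basic estimator with $\hat p$ in place of $p$ and with $m=n/4$. The default output $0$ is used with probability at most $2Me^{-cnp_0}$, which again contributes at most $C\sigma^2B^2M/n$.

Conditionally on the labels, (5) with $\Omega$ computed from $\hat p$ bounds the $\hat p$-weighted squared distance to the target $f_{\theta,\hat p}$ computed from $\hat p$. Let $\Lambda=\max_s\max(\hat p_s/p_s,\,p_s/\hat p_s)$. Using $\hat p$ multiplies $\Omega$ by at most $\Lambda^2$, and returning to $p$-weights costs another factor $\Lambda$.

When $\min_s\hat p_s\ge p_0/2$, we have $\Lambda\le2/p_0$. Also $P(\Lambda>2)\le2Me^{-np_0/8}$. So (2) gives $E[\Lambda^3;\,\min_s\hat p_s\ge p_0/2]\le9$. Finally,
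$$E\|f_{\theta,\hat p}-f_{\theta,p}\|_\theta^2=\frac{\sigma^2\operatorname{Var}(r_S)+\operatorname{Var}\langle\beta_S,\mu_S\rangle}n\le\frac{\sigma^2B^2+B^2U^2}n .$$
The triangle inequality completes the proof. ∎

## 3. The lower bounds in Theorem 1

We use Assouad's method [T, Chapter 2]. Suppose the model is indexed by independent uniform signs $\chi_j$, and flipping one sign changes the law of the sample by Kullback–Leibler divergence at most $1/2$. By Pinsker's inequality, every test of $\chi_j$ errs with probability at least $1/4$. Hence every real-valued estimator satisfies
$$E(\hat\chi_j-\chi_j)^2\ge1/4.\tag6$$

**Slopes.** Let $A$ consist of the $\lfloor M/2\rfloor$ least probable groups. Then $Mp_{\min}/3\le p(A)\le1/2$. Put $\kappa^2=\tau^2d/(4\sigma^2n)$, and set $r_s=\kappa/\sqrt{p_s}$ on $A$ and $r_s=\lambda$ off $A$.

At $\lambda_0=\kappa\sum_A\sqrt{p_s}/p(A)$, we have $\bar r=\lambda_0$ and
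$$\Omega=|A^c|+\Big(\sum_A\sqrt{p_s}\Big)^2\Big/p(A)\le M .$$
Since $\Omega\to\infty$ as $\lambda\to\infty$, we can choose $\lambda\ge\lambda_0$ with $\Omega=MB^2$. Then $\lambda/2\le\bar r\le\lambda$, so $\omega_s\le1$ off $A$ and
$$MB^2\ \ge\ \frac{\bar r^2p(A)}{\kappa^2}=\sum_A\omega_s\ \ge\ MB^2-|A^c|\ \ge\ \frac{MB^2}3 .$$
In particular $\lambda^2\le12B^2\kappa^2/p_{\min}$. So (2) ensures that all $r_s\le B$.

Take $\mu=0$. Let $\beta_s=\lambda e_1$ off $A$, and $\beta_s=r_s\chi_s/\sqrt d$ on $A$, with $\chi_s\in\{\pm1\}^d$. One flip has divergence $2np_s\sigma^2r_s^2/(d\tau^2)=1/2$. Project an arbitrary estimator onto the linear functions in each group and apply (6). This gives
$$\mathcal E_n\ge\frac{\sigma^2\bar r^2p(A)}4\ge\frac{\tau^2B^2dM}{48n}.$$

**Means.** Take $\beta_s=Be_1$ and $\mu_s=y_se_1$, where $y_s=\chi_s\sigma/(2\sqrt{np_s})$. By (2), $|y_s|\le\min(U,\sigma)$. One flip has divergence $1/2$. The target is $Bx_1-B(y_s-\bar y)$, where $\bar y=\sum_jp_jy_j$.

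In every group, the law of $X$ dominates a universal multiple of the fixed law $\mathrm{Unif}[-\sigma,\sigma]\otimes N(0,\sigma^2I_{d-1})$. Let $\hat y_s$ be the average of $x_1-\hat f(x,s)/B$ under that law. Jensen's inequality gives
$$L_\theta(\hat f)\ge cB^2\sum_sp_s\big(\hat y_s-(y_s-\bar y)\big)^2 .$$
The likelihood factors over groups, so the $y_s$ are independent given the data. By (6), the Bayes risk is at least
$$cB^2\sum_sp_s(1-p_s)\,E\operatorname{Var}(y_s\mid\text{data})\ge\frac{c\,\sigma^2B^2(M-1)}{16n}.$$
This proves part (a). Taking $p$ uniform gives the first two terms of part (b).

**Proportions.** Let $\iota_s=1$ on $\lfloor M/2\rfloor$ groups, $\iota_s=-1$ on another $\lfloor M/2\rfloor$ groups, and $\iota_s=0$ on any remaining group. With a single sign $\chi$, take
$$\beta_s=Be_1,\qquad\mu_s=U\iota_se_1,\qquad p_s=\frac{1+\chi\eta\iota_s}M,\qquad\eta=\frac1{4\sqrt n}.$$
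The divergence is at most $8n\eta^2=1/2$. The two targets differ by a constant of size at least $4BU\eta/3$. Each loss is at least half the corresponding loss with uniform group weights. So (6) gives the lower bound $cB^2U^2/n$. ∎

## 4. The lower bound in Theorem 2

We use the Hájek–Le Cam theorem [vdV, Theorem 8.11] in the following form. Suppose a model $(P_h)$ is differentiable in quadratic mean at $h=0$, with invertible information $I$, and let $Q\succeq0$. Then all estimators $T_n$ satisfy
$$\lim_{\kappa\to\infty}\liminf_n\sup_{|h|\le\kappa/\sqrt n}nE_h(T_n-h)^\top Q(T_n-h)\ge\operatorname{tr}(QI^{-1}).$$

Consider a smooth submodel of $\Theta$ with diagonal information at $0$, and let $\dot f_i$ be the partial derivatives of the target there. We claim that
$$\liminf_n n\mathcal E_n\ge\sum_i\|\dot f_i\|_0^2/I_{ii}.\tag7$$

To see this, let $\pi$ be the law of $(X,S)$ at $h=0$, restricted to a fixed ball in $x$. For $|h|\le\kappa/\sqrt n$, the law of $(X,S)$ dominates $(1-o(1))\pi$, and $f_h=f_0+\sum_ih_i\dot f_i+O(1/n)$ in $L^2(\pi)$. Project $\hat f-f_0$ onto the span of the $\dot f_i$ in $L^2(\pi)$, and apply the theorem with $Q$ their Gram matrix. Letting the ball grow gives (7).

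**Choice of submodel.** Adding a nonnegative multiple of $\mathbf 1$ to $r$ preserves the inequality $\Omega\le MB^2$. Indeed, it moves $r/\bar r$ along the segment towards $\mathbf 1$, the function $y\mapsto\sum_sy_s^{-2}$ is convex, and $\Omega(\mathbf 1)=M$.

So for $r'\in\mathcal R$ and small $\eta>0$, the point $r=(1-2\eta)r'+\eta B\mathbf 1$ satisfies $r+\lambda\mathbf 1\in\mathcal R$ for $|\lambda|\le\eta B$. By continuity of $V$, it suffices to prove the bound $V(r)$ at such points.

Fix $0<U'<U$. Let $\mu_s^0=U'e_2$ if $p_s>\omega_s$, and $\mu_s^0=0$ otherwise. Use the parameters $\lambda\in\mathbb R$, $\vartheta_s\perp e_1$ and $y_s\in\mathbb R$, with
$$\beta_s=(r_s+\lambda)\frac{e_1+\vartheta_s}{|e_1+\vartheta_s|},\qquad\mu_s=\mu_s^0+y_se_1 .$$
At zero, $E[XX^\top\mid S=s]$ is diagonal, and so is the information. For $2\le i\le d$, the entries are as follows.

| parameter | information | derivative of the target at $(x,j)$ |
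|---|---|---|
| $\lambda$ | $\sigma^2/\tau^2$ | $x_1$ |
| $\vartheta_{s,i}$ | $p_sr_s^2(\sigma^2+(\mu^0_{s,i})^2)/\tau^2$ | $\bar r(x_i-\mu^0_{s,i})\mathbf 1_{j=s}+p_sr_s\mu^0_{s,i}$ |
| $y_s$ | $p_s/\sigma^2$ | $p_sr_s-\bar r\mathbf 1_{j=s}$ |

Their contributions to (7) are, respectively,
$$\tau^2,\qquad\tau^2\Big[\omega_s+(p_s-\omega_s)\frac{(\mu^0_{s,i})^2}{\sigma^2+(\mu^0_{s,i})^2}\Big],\qquad\sigma^2\big(\bar r^2-2p_sr_s\bar r+p_sr_s^2\big).$$
The total tends to $V(r)$ as $U'\uparrow U$. ∎

## 5. The upper bound in Theorem 2

We replace $|Z_s|$ by a corrected length suggested by Stein's identity [S], and then Rao–Blackwellize. The main step is Lemma 7, an inequality valid at every signal strength. In this section $d\ge14$, and
$$k=\frac{d-1}2,\qquad h(R)=R-\frac{2k}R .$$

**Lemma 6.** Let $x>0$ and $z=xe_1+G$, with $G\sim N(0,I_d)$. Put $R=|z|$, $A=z_1/R$, $a(x)=EA$ and $\varepsilon=k/(x^2+k)$. Then:

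1. $Eh(R)=xa(x)$, the function $a$ is nondecreasing, and $1-\varepsilon\le a(x)\le1$.
2. $\operatorname{Var}h(R)\le1+7\varepsilon$.
3. $\operatorname{Cov}(h(R),A)\ge0$ and $\frac d{dx}E[h(R)A]\ge1-2\varepsilon$.

*Proof.* (1) Gaussian integration by parts gives
$$ER=xa+E\langle G,z/R\rangle=xa+2k\,ER^{-1},$$
which is the first claim. The function $\varphi(x)=ER$ is smooth, even and convex, with $\varphi'=a$. So $a$ is nondecreasing and $a(0)=0$. Also $a(x)\to1$ as $x\to\infty$.

The Laplacian of $|z|$ is $2k/|z|$. Hence $a'+2ka/x=2k\,ER^{-1}=\varphi-xa$. Differentiating gives
$$\mathcal La:=a''+(x+2k/x)a'-2ka/x^2=0 .$$
For $a_0(x)=x^2/(x^2+k)$, direct calculation gives
$$\mathcal La_0=\frac{2k\,[(k-3)x^2+k+k^2]}{(x^2+k)^3}\ge0 .$$
The difference $a_0-a$ vanishes at $0$ and at $\infty$. At a positive interior maximum we would have $\mathcal L(a_0-a)<0$, a contradiction. Thus $a\ge a_0=1-\varepsilon$.

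(2) The variable $R^2$ is a mixture of $\chi^2_{d+2N}$ laws, with $N\sim\mathrm{Poisson}(x^2/2)$. Therefore
$$ER^{-2}=E\frac1{d-2+2N},\qquad ER^{-4}=E\frac1{(d-2+2N)(d-4+2N)}\le\frac{ER^{-2}}{d-4}.$$
The identity $E[2N\psi(N)]=x^2E\psi(N+1)$ gives
$$1=(d-4)E\frac1{d-4+2N}+x^2E\frac1{d-2+2N}\ge(d-4+x^2)ER^{-2}.$$
As $d-4\ge k$, we get $2k\,ER^{-2}\le2\varepsilon$. The Gaussian Poincaré inequality and $2k/(d-4)\le13/10$ now give
$$\operatorname{Var}h(R)\le E(1+2kR^{-2})^2\le1+2\varepsilon\Big(2+\frac{2k}{d-4}\Big)\le1+7\varepsilon .$$

(3) Given $R$, the law of $A$ is a fixed law tilted by $e^{xRA}$. So $E[A\mid R]$ increases with $R$. So does $h(R)$, and the covariance is nonnegative. Finally, $h(R)A=z_1-2kz_1/R^2$. The derivative of its mean is
$$1-2k\,E[R^{-2}-2z_1^2R^{-4}]\ge1-2\varepsilon.\qquad∎$$

Now let $z_s=x_su_s+G_s$, with $x_s>0$, unit vectors $u_s$, and independent $G_s\sim N(0,I_d)$. Define
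$$b=\sum_s\sqrt{p_s}\,x_s,\quad\omega_s=\frac{p_sb^2}{x_s^2},\quad\Omega=\sum_s\omega_s,\quad\rho=\sum_s\sqrt{p_s}\,h(|z_s|),\quad\hat u_s=\frac{z_s}{|z_s|},$$
$$T=E\sum_sp_s|\rho\hat u_s-bu_s|^2,\qquad J_s(v)=\sum_jp_j\big|E[\langle v,G_s\rangle\,\rho\hat u_j]\big|^2 .$$
Here $T$ is the normalized slope risk. The quantities $J_s$ will measure the gain from Rao–Blackwellization.

**Lemma 7.** We have $T\le8+kM+2k\Omega$. Moreover, for all vectors $v_s$ with $|v_s|\le1$,
$$T-\sum_sJ_s(v_s)\le1+\Psi-\sum_s\min(p_s,\omega_s)|v_s|^2,\qquad\text{where }\ \Psi=2k\Omega\,\frac{b^2+kM}{b^2+k\Omega}.$$

*Proof.* Put $\varepsilon_s=k/(x_s^2+k)$ and $\bar\varepsilon=\sum_sp_s\varepsilon_s$. The quantity $\varepsilon_s$ is convex in $x_s^2$ and concave in $x_s^{-2}$. Also $\sum_sp_sx_s^2\le b^2$ and $\sum_sp_sx_s^{-2}=\Omega/b^2$. Jensen's inequality gives
$$\frac k{b^2+k}\le\bar\varepsilon\le\frac{k\Omega}{b^2+k\Omega}.\tag8$$

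*Bias.* Let $D=b-E\rho$. By Lemma 6(1), $0\le D\le b$ and
$$D^2\le\Big(\sum_s\sqrt{p_s}\,x_s\varepsilon_s\Big)^2\le\bar\varepsilon\sum_sx_s^2\varepsilon_s\le kM\bar\varepsilon .$$
Put $q=D/b\in[0,1]$. The left side of (8) gives $kq^2\le\bar\varepsilon(D^2+kq^2)$. Hence $q^2\le M\bar\varepsilon^2+\bar\varepsilon q$. Since $M\ge2$, this forces
$$q\le M\bar\varepsilon.\tag9$$

*Risk.* Let $A_s=\langle\hat u_s,u_s\rangle$ and $F_s=E[\rho A_s]$. Independence and Lemma 6 give $F_s\ge(b-D)(1-\varepsilon_s)$ and $\operatorname{Var}\rho\le1+7\bar\varepsilon$. Therefore
$$T=E\rho^2-2b\sum_sp_sF_s+b^2\le\operatorname{Var}\rho+D^2+2b^2\bar\varepsilon\le1+\bar\varepsilon(7+kM+2b^2).\tag{10}$$
Together with (8), this proves the first claim.

*Gain.* By rotational symmetry, $E[\rho\hat u_j]=F_j(x_1,\dots,x_M)\,u_j$. The vector $E[\langle v,G_s\rangle\rho\hat u_j]$ is the derivative of this expression when the mean of $z_s$ moves in direction $v$. Write $v=v^\parallel u_s+v^\perp$, with $v^\perp\perp u_s$. Then
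$$J_s(v)=(v^\parallel)^2\sum_jp_j\Big(\frac{\partial F_j}{\partial x_s}\Big)^2+|v^\perp|^2\,\frac{p_sF_s^2}{x_s^2}.\tag{11}$$

To bound the first coefficient, write
$$F_j=a(x_j)\sum_{i\ne j}\sqrt{p_i}\,x_ia(x_i)+\sqrt{p_j}\,E[h(|z_j|)A_j].$$
Lemma 6 gives $\partial F_j/\partial x_s\ge\sqrt{p_s}(1-\varepsilon_s-\varepsilon_j)$, by part 1 when $j\ne s$ and by parts 1 and 3 when $j=s$. Using $y^2\ge2y-1$, the first coefficient in (11) is at least $p_s(1-2\varepsilon_s-2\bar\varepsilon)$.

The second coefficient is at least
$$\omega_s(1-q)^2(1-\varepsilon_s)^2\ge\min(p_s,\omega_s)-2p_s(q+\varepsilon_s).$$
By (9), it follows that
$$\sum_sJ_s(v_s)\ge\sum_s\min(p_s,\omega_s)|v_s|^2-2(M+1)\bar\varepsilon .$$

Subtract this from (10). Since $k\ge13/2$ and $M\ge2$, we have $9+2M\le kM$. Hence
$$T-\sum_sJ_s(v_s)+\sum_s\min(p_s,\omega_s)|v_s|^2\le1+2\bar\varepsilon(b^2+kM).$$
The right side of (8) finishes the proof. ∎

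**Proof of the upper bound.** All error terms below are uniform over $\Theta$. Take $m=n-n^{3/4}$, and use (4) with
$$z_s=\frac{\sigma\sqrt{mp_s}}\tau Z_s,\qquad\hat\rho=\frac\tau{\sigma\sqrt m}\,\rho .$$
Then $b=\sigma\sqrt m\,\bar r/\tau$, and $\omega_s$ has its original meaning.

Since $T$ is bounded, $E\sum_sp_s|g_s-\bar ru_s|^2=O(1/n)$. As $\hat\rho^2=\sum_sp_s|g_s|^2$, the last expectation in Lemma 5 is $K(r)+o(1)$. With (3), we obtain
$$nE_\theta L_\theta(\hat f)\le\tau^2(T+1)+\sigma^2K(r)+o(1).\tag{12}$$

*Rao–Blackwellization.* The design $\mathcal D$ and the vectors $\sum_{i:S_i=s}X_iY_i$ form a sufficient statistic. Let $\tilde f$ be the conditional expectation of $\hat f$ given this statistic. It is an estimator, and
$$E_\theta L_\theta(\tilde f)=E_\theta L_\theta(\hat f)-E_\theta\|\hat f-\tilde f\|_\theta^2.\tag{13}$$

On $\mathcal G$, define
$$\zeta_s=\frac{\bar Y_s-\langle\hat\beta_s,\bar X_s\rangle}{\tau\kappa_s},\qquad\kappa_s^2=\frac1{N_s}+\bar X_s^\top Q_s^{-1}\bar X_s .$$
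Given $\mathcal D$, the $\zeta_s$ are independent standard Gaussians. Each is a linear form in the responses with mean zero for every $\beta$. Its coefficient vector is therefore orthogonal to the design columns, so $\zeta_s$ is conditionally independent of the sufficient statistic. Bessel's inequality gives
$$E\big[\|\hat f-\tilde f\|_\theta^2\mid\mathcal D\big]\ge\sum_s\big\|E[\zeta_s\hat f\mid\mathcal D]\big\|_\theta^2.\tag{14}$$

The conditional covariances are
$$v_s:=\operatorname{Cov}(\zeta_s,G_s)=-\frac{\sigma\sqrt{mp_s}}{\kappa_s}Q_s^{-1}\bar X_s,\qquad\operatorname{Cov}(\zeta_s,\bar Y_s)=\frac\tau{N_s\kappa_s}.$$
We have $|v_s|\le1$, because $\zeta_s$ and $G_s$ are standard. By joint Gaussianity,
$$E[\zeta_s\hat f\mid\mathcal D](x,j)=\langle\gamma_{sj},x-\bar X_j\rangle+\frac{p_s\tau}{N_s\kappa_s},\qquad\gamma_{sj}=E[\langle v_s,G_s\rangle g_j\mid\mathcal D].$$
Cauchy–Schwarz gives $J_s(v_s)\le T$, so $\gamma_{sj}=O(n^{-1/2})$.

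Put $w_s=|\mu_s|^2/(\sigma^2+|\mu_s|^2)$. The laws of $N_s,Q_s,\Delta_s$ do not depend on $\theta$, and $N_s/n\to p_s$, $Q_s/n\to\sigma^2p_sI$ and $\Delta_s\to0$ in probability. Consequently $|v_s|^2=w_s+o_P(1)$ and
$$n\big\|E[\zeta_s\hat f\mid\mathcal D]\big\|_\theta^2=\tau^2J_s(v_s)+\tau^2p_s(1-w_s)+o_P(1).$$
By Lemma 7, $n$ times the right side of (14) is at least
$$\tau^2\Big[T-\Psi-\sum_s(p_s-\omega_s)_+w_s\Big]-o_P(1).$$
The right side of (14) is nonnegative, and the bracket is deterministic and bounded. So the same lower bound holds in expectation, with $o(1)$ in place of $o_P(1)$. Combining with (12) and (13),
$$nE_\theta L_\theta(\tilde f)\le\tau^2\Big[1+\Psi+\frac{U^2}{\sigma^2+U^2}H(r)\Big]+\sigma^2K(r)+o(1).\tag{15}$$

*Case $\bar r\ge n^{-1/4}$.* Here $b\to\infty$, so $\Psi=(d-1)\Omega+o(1)$. The right side of (15) is $V(r)+o(1)$.

*Case $\bar r<n^{-1/4}$.* Here $K(r)\le M\bar r^2+B\bar r=o(1)$. Also
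$$\Psi\le(d-1)\max(\Omega,M)\le(d-1)MB^2 .$$
Decrease a smallest coordinate of $r$ until $\Omega=MB^2$, and call the result $r'\in\mathcal R$. This is possible because $\Omega\to\infty$ as that coordinate tends to zero. That coordinate has $\omega_s\ge1$ and contributes nothing to $H$, while all other $\omega_s$ decrease. So $H(r')\ge H(r)$, and the right side of (15) is at most $V(r')+o(1)$.

In both cases $nE_\theta L_\theta(\tilde f)\le V^*+o(1)$. ∎

## 6. Proof of Theorem 3

We use Anderson's inequality [A]. If $\zeta$ is a centered Gaussian vector, possibly degenerate, $\zeta'$ is independent of it, and $\mathcal C$ is a closed symmetric convex set, then $P(\zeta+\zeta'\in\mathcal C)\le P(\zeta\in\mathcal C)$. We apply it to $\mathcal C=\{x:\operatorname{rg}(x_s)\le t\}$.

### 6.1 Lower bound

The idea is that the covariance of a predictor with $X$ is proportional to the derivative of its mean in $\mu_s$. An accurate predictor therefore inherits the $n^{-1/2}$ uncertainty in $\mu_s$.

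**Prior and clipping.** Take $\beta_s=Be_1$ and $\mu_s=\sigma y_se_1$, with $y$ uniform on $[-U/\sigma,U/\sigma]^M$. Probabilities now refer to the joint law of $y$ and the data, where the data include the algorithm's seed. Let
$$\mathcal F_n=\{\Gamma_\theta(\hat f_n)\le\gamma_n\}.$$
By Fatou's lemma, $\liminf_nP(\mathcal F_n)\ge1-\delta$.

Divide all predictions by $\sigma B$. The target becomes $x_1/\sigma-y_s+\sum_jp_jy_j$, and the tolerance becomes $(t+o(1))/\sqrt n$. We must show that the Bayes risk has lower limit at least $\Phi(t,\delta)$.

Clipping predictions to $[-\kappa,\kappa]$ is 1-Lipschitz, so it does not increase unfairness. It increases the square root of the risk by at most the $L^2$ error of clipping the target. That error tends to zero as $\kappa\to\infty$, uniformly over the cube. We may therefore assume that $|\hat f_n|\le\kappa$ for a fixed $\kappa$.

**Local slopes.** Given the data, let $m_s(z)$ and $v_s(z)$ be the mean and variance of $\hat f_n(X,s)$ when $X\sim N(\sigma ze_1,\sigma^2I)$. Differentiating the Gaussian density shows that $m_s',m_s'',v_s'$ are bounded by a constant depending only on $\kappa$. It also shows that $m_s'(z)=\operatorname{Cov}(\hat f_n(X,s),X_1/\sigma)$. Hence
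$$m_s'(z)^2\le v_s(z),\qquad L_\theta(\hat f_n)\ge\sum_sp_s\big[v_s(y_s)-2m_s'(y_s)+1\big].\tag{16}$$

Let $\hat y_s=\bar X_{s,1}/\sigma$. The event that some group is empty has vanishing probability and can be ignored. The posterior of $y$ is $\bigotimes_sN(\hat y_s,1/N_s)$ conditioned on the cube. Almost surely $y$ is an interior point, $\hat y\to y$ and $N_s/n\to p_s$. So the conditional law, given the data, of
$$G^{(n)}=\big(\sqrt{np_s}\,(y_s-\hat y_s)\big)_s$$
is within $o_P(1)$ of $N(0,I_M)$ in total variation.

Define the following functions of the data:
$$A_s=m_s'(\hat y_s),\qquad\mathcal A_n=\{\operatorname{rg}(v_s(\hat y_s))\le n^{-1/4}\},\qquad a_s^{(n)}=\begin{cases}\min(|A_s|,1)&\text{on }\mathcal A_n,\\1&\text{otherwise.}\end{cases}$$

**Loss.** On $\mathcal A_n$, the first inequality in (16) gives $v_s(\hat y_s)\ge\max_jA_j^2-n^{-1/4}$ for every $s$. The second then gives
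$$L_\theta(\hat f_n)\ge\ell\big((|A_s|)_s\big)-o_P(1).$$
Truncating the coordinates at $1$ does not increase $\ell$. Indeed, if the largest coordinate is $\lambda>1$, then $\ell$ decreases by at least $\lambda^2-1-2(\lambda-1)\ge0$. Off $\mathcal A_n$, we have $\ell(a^{(n)})=0$. Since the loss is nonnegative and $\ell(a^{(n)})$ is bounded,
$$E\,L_\theta(\hat f_n)\ge E\,\ell(a^{(n)})-o(1).\tag{17}$$

**Fairness.** The distance $W_2$ dominates the difference of means and the difference of standard deviations. On $\mathcal F_n$, the variances $v_s(y_s)$ therefore differ by $O(n^{-1/2})$. It follows that $P(\mathcal F_n\setminus\mathcal A_n)\to0$.

Also, on $\mathcal F_n$ we have $\operatorname{rg}(\sqrt n\,m_s(y_s))\le t+o(1)$. Taylor's theorem gives
$$\sqrt n\,m_s(y_s)=\sqrt n\,m_s(\hat y_s)+A_sG_s^{(n)}/\sqrt{p_s}+o_P(1).$$
Let $G\sim N(0,I_M)$ be independent of the data. For every $t'>t$,
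$$\begin{aligned}1-\delta-o(1)&\le P\Big(\mathcal A_n,\ \operatorname{rg}\big(\sqrt n\,m_s(\hat y_s)+A_sG_s/\sqrt{p_s}\big)\le t'\Big)\\&\le P\big(\operatorname{rg}(a_s^{(n)}G_s/\sqrt{p_s})\le t'\big).\end{aligned}$$
The last step is Anderson's inequality, applied given the data. It removes both the shift and the excess variances $(A_s^2-(a_s^{(n)})^2)/p_s$.

**Passing to the limit.** Take a subsequence along which the Bayes risk tends to its lower limit and $a^{(n)}$ converges in law to some $a$. By the portmanteau theorem,
$$P\big(\operatorname{rg}(a_sG_s/\sqrt{p_s})\le t'\big)\ge1-\delta$$
for all $t'>t$, and hence for $t'=t$. So $a$ is feasible in the definition of $\Phi(t,\delta)$. Now (17) proves part (a). ∎

### 6.2 Upper bound

Let $\hat f$ be the basic estimator with $m=n-n^{3/4}$. By (3) and (5), its worst-case risk tends to zero. Off $\mathcal G$ we always output $0$, which is exactly fair.

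**The case $t=0$.** Output $\hat f$ with probability $\delta$, and the constant $\hat c$ otherwise. A constant is exactly fair. The risk is $(1-\delta)\sigma^2\bar r^2+o(1)$, uniformly in $\theta$, as required.

**The case $t>0$.** We shrink each group's slope by its own factor, and restore equal variances with a rapidly oscillating function. Let $\psi_\kappa(z)$ be the standard normal quantile of the fractional part of $\kappa z$, set to zero when $\kappa z$ is an integer. We need the following form of a classical equidistribution fact. For $G_0\sim N(0,1)$,
$$\sup_{y\in\mathbb R}W_2\big(\mathrm{Law}(G_0,\psi_\kappa(y+G_0)),\,N(0,I_2)\big)\to0\qquad(\kappa\to\infty).\tag{18}$$

To prove (18), note that for real $\eta$ and an integer $j\ne0$,
$$\big|Ee^{i\eta G_0+2\pi ij\kappa(y+G_0)}\big|=e^{-(\eta+2\pi j\kappa)^2/2}\to0 .$$
So along any sequence of values of $y$, the fractional part becomes uniform and independent of $G_0$. For $\kappa\ge1$ its density is at most $2$, being a Riemann sum of the Gaussian density. Thus $E\psi_\kappa(y+G_0)^4\le6$. Weak convergence with bounded fourth moments implies $W_2$ convergence, and (18) follows.

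Choose $\kappa=\kappa_n$ so that the supremum in (18) is at most $1/n$. Draw $a^*$, independently of everything else, from a minimizer in the definition of $\Phi(t,\delta)$. Fix $\lambda\in(0,1)$, and put $a=\lambda a^*$ and $a_{\max}=\max_sa_s$. On $\mathcal G$, output
$$f^a(x,s)=\hat c+\hat\rho\Big[a_s\langle\hat u_s,x-\bar X_s\rangle+\sigma\sqrt{a_{\max}^2-a_s^2}\ \psi_\kappa\big(\langle\hat u_s,x\rangle/\sigma\big)\Big].$$

*Fairness.* Since $0\le\hat\rho\le B$, the law of $f^a$ in group $s$ is within $W_2$ distance $\sigma B/n$ of
$$N\big(\hat c-\hat\rho\,a_s\langle\hat u_s,\Delta_s\rangle,\ \sigma^2\hat\rho^2a_{\max}^2\big).$$
These Gaussians have a common variance, so
$$\Gamma_\theta(f^a)\le B\operatorname{rg}\big(a_s\langle\hat u_s,\Delta_s\rangle\big)+2\sigma B/n .$$
Given the labels, $(Q_s)$, $Z$ and $a$, the variables $\langle\hat u_s,\Delta_s\rangle$ are independent centered Gaussians. Their variances are $\sigma^2/N_s\le\sigma^2/(mp_s)$. Anderson's inequality gives
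$$\sup_\theta P_\theta(\Gamma_\theta(f^a)>\gamma_n)\le P\Big(\operatorname{rg}(a_s^*G_s/\sqrt{p_s})>\frac{\sqrt m}\lambda\Big(\frac{\gamma_n}{\sigma B}-\frac2n\Big)\Big).$$
The threshold tends to $t/\lambda>t$. So the probability is at most $\delta$ for large $n$.

*Risk.* By (18) and $E[|\Delta_s|^2;\mathcal G]\to0$, uniformly in $\theta$,
$$E_\theta\|f^a-\hat f\|_\theta^2\le\sigma^2B^2E\sum_sp_s\big[(1-a_s)^2+a_{\max}^2-a_s^2\big]+o(1)=\sigma^2B^2E\,\ell(\lambda a^*)+o(1).$$
The risk of $\hat f$ tends to zero, so the same bound holds for the risk of $f^a$. Letting $\lambda\uparrow1$ sufficiently slowly with $n$ preserves the fairness guarantee and gives worst-case risk at most $\sigma^2B^2\Phi(t,\delta)+o(1)$. Together with part (a), this proves part (b). ∎
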